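\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ipc}{\textsf{IPC}}
\newcommand{\muIpc}{\ensuremath{\mu}\textsf{IPC}}
\newcommand{\Head}{\operatorname{Head}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title[Optimal bounds for iteration in the IPC]{Optimal bounds for
fixed-point iteration\\ in the Intuitionistic Propositional Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ruitenburg, the iterates of an intuitionistic formula
$\phi(x)$ satisfy $\phi^{k}\equiv\phi^{k+2}$ for some $k$. We determine
how large the least such $k$ can be. If $\phi$ is positive in $x$ and has
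$N$ distinct head subformulas, then $\phi^{N+1}\equiv\phi^{N+2}$. This
replaces the bound $(N+1)(M+1)$ of Ghilardi, Gouveia and Santocanale,
which depends on the number $M$ of side subformulas and covers only
strongly positive formulas. If $\phi$ is an arbitrary formula with $n$
implications, then $\phi^{n+2}\equiv\phi^{n+4}$. Both bounds are optimal.
We also find the optimal bounds in terms of the number of distinct
antecedents and in terms of Ruitenburg's own parameter. Finally, we
translate every formula of the intuitionistic $\mu$-calculus, in
polynomial time, into a fixed-point free formula with cubically many
distinct subformulas. Hence this calculus is PSPACE-complete.
\end{abstract}

\maketitle

\section*{Introduction}

Adding least and greatest fixed-points to the Intuitionistic
Propositional Calculus (\Ipc) does not increase its expressive power.
Indeed, let $\phi^{k}$ be obtained by substituting $\phi$ into itself $k$
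times for the variable $x$. Ruitenburg \cite{Ruitenburg} proved that
$\phi^{k}$ and $\phi^{k+2}$ are equivalent for some $k$, and the least
such $k$ is called \emph{Ruitenburg's number} $\rho(\phi)$. When $\phi$ is
monotone, its least fixed-point is therefore one of the approximants
$\phi^{k}(\bot)$; the first index at which it is reached is the
\emph{closure ordinal} $\cl(\phi)\le\rho(\phi)$. Definability of least
fixed-points was also established semantically by Mardaev
\cite{Mardaev93,Mardaev94}. The present paper is concerned with the cost
of this collapse: how many iterations are needed, and how large the
fixed-point free formulas have to be.

These questions were studied by Ghilardi, Gouveia and Santocanale
\cite{GGS16,GGS}. Their main estimate \cite[\S7]{GGS} is
\[
  \rho(\phi)\le (N+1)(M+1)
\]
for a conjunction $\phi$ of disjunctive formulas with $N$ head subformulas
and $M$ side subformulas. Such conjunctions serve as normal forms for
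strongly positive formulas. For general formulas, the best bound we know
of is Ruitenburg's, namely $\rho(\phi)\le 2s+2$, where $s$ counts variables
and implication subformulas; see \cite{Ruitenburg} and \cite[\S7]{GGS}.
His syntactic proof was mechanized by Litak \cite{Litak}. The semantic
proof of Ghilardi and Santocanale \cite{GS} gives a non-elementary bound,
and those authors ask whether semantic methods can do better.

\medskip

Our results fall into two parts. The first gives optimal bounds on the
number of iterations. We extend the notion of head subformula to all
formulas and prove (Theorem~\ref{thm:positive}) that
\[
  \cl(\phi)\le\rho(\phi)\le N+1
\]
for \emph{every} formula positive in $x$ with $N$ heads. Thus side
subformulas play no role, and neither a normal form nor strong positivity
is required. We then drop positivity altogether and prove
(Theorem~\ref{thm:general}) that
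\[
  \rho(\phi)\le n+2,\qquad \rho(\phi)\le 2^{d}+1,\qquad
  \rho(\phi)\le 2s+1 .
\]
Here $n$ is the number of occurrences of implications that contain $x$,
$d$ is the number of distinct antecedents of these implications, and $s$
is Ruitenburg's parameter. Each of the four bounds is attained, for every
positive value of its parameter. Since $n\le s$ need not hold when
subformulas are repeated, we treat the three parameters separately. The
bound $n+2$ is independent of the number of variables and halves the
coefficient of the number of implications. The bound $2s+1$ shows that, in
its own parameter, Ruitenburg's estimate can be lowered by exactly one.
Along the way we answer the questions raised in the last remark of
\cite{GGS}: disjunctions of almost-topologies have Ruitenburg's number at
most $3$, and $\rho(\phi)-\cl(\phi)$ can be arbitrarily large.

The second part deals with nested fixed-points. The elimination procedure
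of \cite[\S5]{GGS} goes through normal forms that may be exponentially
large. Replacing fixed-points by approximants avoids normal forms, but it
multiplies the size at each nested binder. We give a procedure that
removes all binders at once and returns a formula with $O(m^{3})$ distinct
subformulas on inputs of size $m$ (Theorem~\ref{thm:elimination}).

\medskip

The proofs use finite Kripke models and do not assume Ruitenburg's
theorem. They rest on the observation that, at a maximal point outside the
value of $x$, a formula behaves as a Boolean circuit in which implications
are the only source of negation. Several ingredients have antecedents in
the literature. The reduction to the part of the model where $\phi(\top)$
holds, and the device of counting subformulas after substituting $\top$
for $x$, come from \cite{Ruitenburg}. Extremal points at which the
iteration has not yet settled are also used in \cite{GS}. The counting
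functions behind the bounds $n+2$ and $2^{d}+1$ adapt those used by
Morizumi \cite{Morizumi} and Markov \cite{Markov} to count negations in
Boolean formulas and in Boolean circuits, respectively. What connects
these tools is Lemma~\ref{lem:key}, which traces every delay of the
iteration back to a single head subformula.

\medskip

The paper is organized as follows. Section~\ref{sec:elementary} fixes the
notation. Section~\ref{sec:heads} proves the lemma just mentioned and
turns it into a general method for bounding Ruitenburg's numbers. The
method is applied to positive formulas in Section~\ref{sec:positive} and
to arbitrary formulas in Section~\ref{sec:general}.
Section~\ref{sec:elimination} presents the elimination procedure.

\section{Elementary facts on iteration}
\label{sec:elementary}

Formulas are built from variables by means of
$\top,\bot,\land,\lor,\to$, and $\equiv$ denotes provable equivalence in
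the \Ipc. We fix a variable $x$, call the other variables
\emph{parameters}, and put $\phi^{0}=x$ and
$\phi^{k+1}=\phi[\phi^{k}/x]$. Notice that if $\phi^{k}\equiv\phi^{k+2}$
holds for some $k$, then it holds for all larger $k$.

A formula is \emph{positive} (resp.\ \emph{negative}) if each occurrence
of $x$ lies in an even (resp.\ odd) number of antecedents of implications.
It is \emph{strongly positive} if no occurrence of $x$ lies in an
antecedent. It is \emph{monotone} if it induces a monotone function of $x$
on every Heyting algebra. Positive formulas are monotone, and negative
formulas induce antitone functions.

A \emph{model} is a finite poset $W$ together with an upset for each
parameter. We write $\up w=\{v\mid v\ge w\}$ and $w^{>}=\{v\mid v>w\}$.
For an upset $X$, we let $\phi(X)$ be the upset of points that force
$\phi$ when $x$ is interpreted as $X$. Two sets \emph{agree on} $U$ if
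they have the same intersection with $U$. Forcing at $w$ depends only on
$\up w$, so for all upsets $X,Y,U$:
\begin{equation}
  \tag{C}\label{eq:C}
  \text{if $X$ and $Y$ agree on $U$, then so do $\phi(X)$ and $\phi(Y)$.}
\end{equation}

An \emph{orbit} of $\phi$ is a sequence of upsets with
$X_{k+1}=\phi(X_{k})$, where $X_{0}$ is arbitrary. The \Ipc{} is sound and
complete for finite Kripke models \cite{CZ}. Hence
$\phi^{k}\equiv\phi^{l}$ if and only if $X_{k}=X_{l}$ for every orbit in
every model. Given an orbit, we always write $T=\phi(W)$. Since $X_{k}$
and $W$ agree on $X_{k}$, property \eqref{eq:C} gives
\begin{equation}
  \label{eq:T}
  X_{k}\cap X_{k+1}=X_{k}\cap T .
\end{equation}
In particular the sets $X_{k}\cap T$ increase with $k$. By \eqref{eq:C},
they are constant from the first repetition on. If $\phi$ is monotone,
then $X_{k}\subseteq T$ for $k\ge1$, so that
$X_{1}\subseteq X_{2}\subseteq\cdots$.

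The following reduction goes back to \cite{Ruitenburg}. We include a
proof, since the exact indices matter to us.

\begin{lemma}
  \label{lem:reduction}
  If $X_{m}$ and $X_{m+1}$ agree on $T$, then $X_{m+1}=X_{m+3}$.
\end{lemma}
\begin{proof}
  Put $Y=X_{m}\cap T$. For each $k\ge m$ we have $X_{k}\cap T=Y$, and so
  $X_{k}\cap X_{k+1}=Y$ by \eqref{eq:T}. Thus $X_{m}$ and $X_{m+2}$ agree
  on $X_{m+1}$. By \eqref{eq:C}, so do $X_{m+1}$ and $X_{m+3}$, which
  means that $X_{m+1}\subseteq X_{m+3}$.

  For the converse, let $V=X_{m}\cap X_{m+3}$. Then
  $X_{m+1}\cap V=Y=X_{m+2}\cap V$, and \eqref{eq:C} yields
  $X_{m+2}\cap V=X_{m+3}\cap V=V$. Hence $V=Y$. It follows that $X_{m}$
  and $X_{m+2}$ agree on $X_{m+3}$, and a last use of \eqref{eq:C} gives
  $X_{m+3}\subseteq X_{m+1}$.
\end{proof}

\section{Heads, border points and potentials}
\label{sec:heads}

\subsection{Heads}

\begin{definition}
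  If $\psi$ is $x$ or does not contain $x$, then $\Head(\psi)=\emptyset$.
  For all other formulas we put
  \begin{align*}
    \Head(\psi_{1}\land\psi_{2})=\Head(\psi_{1}\lor\psi_{2})
    &=\Head(\psi_{1})\cup\Head(\psi_{2}),\\
    \Head(\alpha\to\beta)&=\{\alpha\}\cup\Head(\beta).
  \end{align*}
  The elements of $\Head(\psi)$ are the \emph{heads} of $\psi$.
\end{definition}

For conjunctions of disjunctive formulas, these are the head subformulas
of \cite{GGS}. In general a head may contain $x$. For instance, the only
head of $(x\to a)\to b$ is $x\to a$.

\subsection{Border points}

A \emph{border point} of an upset $X$ is a maximal element of
$W\setminus X$. Every point outside $X$ lies below a border point. For a
formula $\psi$ we define the set
\[
  \psi^{\circ}=\{\,w\in W\mid w\in\psi(w^{>})\,\},
\]
which need not be an upset. If $v$ is a border point of $X$, then $X$ and
$v^{>}$ agree on $\up v$. Therefore
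\begin{equation}
  \label{eq:border}
  v\in\psi(X)\iff v\in\psi^{\circ}
  \qquad\text{for each border point $v$ of $X$.}
\end{equation}
We say that a formula $\alpha$ \emph{rises from $w$ to $v$} if $w<v$,
$w\notin\alpha^{\circ}$ and $v\in\alpha^{\circ}$.

\begin{lemma}
  \label{lem:key}
  Let $X$ be an upset and let $w\notin X$. If $w\in\psi^{\circ}$ and
  $w\notin\psi(X)$, then some head of $\psi$ rises from $w$ to a border
  point of $X$.
\end{lemma}
\begin{proof}
  We argue by induction on $\psi$. The hypotheses cannot hold if $\psi$
  does not contain $x$. Nor can they hold if $\psi$ is $x$, because
  $x^{\circ}=\emptyset$. If $\psi$ is a conjunction or a disjunction, then
  they hold for one of its two immediate subformulas, and we apply the
  induction hypothesis.

  Let $\psi$ be $\alpha\to\beta$. Suppose first that
  $w\in\alpha^{\circ}$. Then $w\in\beta^{\circ}$, while $w\notin\beta(X)$
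  since $\beta(X)\subseteq\psi(X)$. The induction hypothesis for $\beta$
  provides the required head.

  Suppose now that $w\notin\alpha^{\circ}$. As $w\notin\psi(X)$, there is
  $u\ge w$ in $\alpha(X)\setminus\beta(X)$. If $u$ were in $X$, then
  $\up u$ would be contained in both $X$ and $w^{>}$. By \eqref{eq:C}, $u$
  would then belong to $\alpha(w^{>})\setminus\beta(w^{>})$, contradicting
  $w\in\psi^{\circ}$. So $u\notin X$, and $u$ lies below a border point
  $v$ of $X$. We have $v\in\alpha(X)$, whence $v\in\alpha^{\circ}$ by
  \eqref{eq:border}. Thus the head $\alpha$ rises from $w$ to $v$.
\end{proof}

\begin{corollary}
  \label{cor:fall}
  If $w\le v$, $w\in\psi^{\circ}$ and $v\notin\psi^{\circ}$, then some
  head of $\psi$ rises from $w$ to $v$.
\end{corollary}
\begin{proof}
  The upset $X=\{u\mid u\not\le v\}$ does not contain $w$, and $v$ is its
  only border point. By \eqref{eq:border} we have $v\notin\psi(X)$, so
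  $w\notin\psi(X)$ and Lemma~\ref{lem:key} applies.
\end{proof}

\subsection{Potentials}

\begin{definition}
  A \emph{potential of height $h$} for $\phi$ on a model $W$ is a monotone
  map $r:W\to\{0,\dots,h\}$ such that $r(w)<r(v)$ whenever a head of
  $\phi$ rises from $w$ to $v$.
\end{definition}

\begin{proposition}
  \label{prop:potential}
  Let $r$ be a potential of height $h$ for $\phi$, and consider an orbit
  of $\phi$. If $w\in T$ and $w\in X_{k+1}\setminus X_{k}$, then
  $r(w)\le h-k$. In particular, the sets $X_{k}$ with $k\ge h+1$ all agree
  on $T$.
\end{proposition}
\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$. A
  border point of $X_{k}$ above $w$ satisfies the same hypotheses as $w$,
  and $r$ is monotone. So we may assume that $w$ is itself a border point
  of $X_{k}$. From $w\in\phi(X_{k})$ and \eqref{eq:border} we obtain
  $w\in\phi^{\circ}$. On the other hand $w\notin X_{k}=\phi(X_{k-1})$, and
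  $w\notin X_{k-1}$ because $X_{k-1}\cap T\subseteq X_{k}$.

  By Lemma~\ref{lem:key}, a head of $\phi$ rises from $w$ to some
  $v\notin X_{k-1}$, so $r(w)<r(v)$. Since $v>w$, we have $v\in T$ and
  $v\in X_{k}$. The induction hypothesis gives $r(v)\le h-k+1$, and
  therefore $r(w)\le h-k$.

  The last statement follows because $r$ is nonnegative and the sets
  $X_{k}\cap T$ increase.
\end{proof}

\begin{corollary}
  \label{cor:potential}
  Suppose that $\phi$ has a potential of height $h$ on every model. Then
  $\rho(\phi)\le h+2$. If $\phi$ is monotone, then
  $\phi^{h+1}\equiv\phi^{h+2}$, and so $\rho(\phi)\le h+1$.
\end{corollary}
\begin{proof}
  In every orbit, $X_{h+1}$ and $X_{h+2}$ agree on $T$. Hence
  $X_{h+2}=X_{h+4}$ by Lemma~\ref{lem:reduction}. If $\phi$ is monotone,
  then $X_{h+1}$ and $X_{h+2}$ are contained in $T$, so they are equal.
\end{proof}

\section{Ruitenburg's numbers for positive formulas}
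\label{sec:positive}

\subsection{The optimal bound}

We can now prove our first main result.

\begin{thm}
  \label{thm:positive}
  Let $\phi$ be a positive formula with $N$ distinct heads. Then
  $\phi^{N+1}\equiv\phi^{N+2}$. Consequently
  $\cl(\phi)\le\rho(\phi)\le N+1$ and
  $\mu_{x}.\phi\equiv\phi^{N+1}(\bot)$.
\end{thm}
\begin{proof}
  Each head $\alpha$ of $\phi$ is a negative formula. If
  $w\in\alpha^{\circ}$ and $w\le v$, then $v^{>}\subseteq w^{>}$, and so
  $v\in\alpha(w^{>})\subseteq\alpha(v^{>})$. Thus $\alpha^{\circ}$ is an
  upset. It follows that
  \[
    r(w)=|\{\,\alpha\in\Head(\phi)\mid w\in\alpha^{\circ}\,\}|
  \]
  is a potential of height $N$, and Corollary~\ref{cor:potential} applies.
\end{proof}

Most of our lower bounds are computed in finite chains. In a chain,
$p\to q$ equals $\top$ if $p\le q$ and equals $q$ otherwise. We use the
same letter for a parameter and for its value.

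\begin{proposition}
  \label{prop:tightN}
  For each $N\ge0$, there is a strongly positive formula $\phi$ with $N$
  heads and $N$ implications such that $\cl(\phi)=\rho(\phi)=N+1$.
\end{proposition}
\begin{proof}
  Let $\phi=a_{1}\lor\bigvee_{i=1}^{N}(a_{i+1}\land(a_{i}\to x))$. In the
  chain $\bot=a_{0}<a_{1}<\dots<a_{N+1}=\top$ we have
  $\phi(a_{k})=a_{k+1}$ for $k\le N$. Hence $\cl(\phi)\ge N+1$.
\end{proof}

The bound is attained even by the disjunctive formulas
$b\lor\bigvee_{i=1}^{N}(a_{i}\to x)$, whose closure ordinal is shown to be
$N+1$ in \cite[\S6]{GGS}.

\begin{remark}
  It is asked in \cite[\S\S7--8]{GGS} whether $\cl(\phi)<\rho(\phi)$ can
  occur, in particular for strongly positive $\phi$. The difference is in
  fact unbounded. Consider
  \[
    \chi=\bigvee_{i=1}^{N}
    \bigl(a_{i+1}\land((a_{i}\lor\neg a_{i})\to x)\bigr).
  \]
  Since $\neg(a\lor\neg a)\equiv\bot$, we have $\cl(\chi)=0$. Yet in the
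  chain above $\chi(a_{k})=a_{k+1}$ for $1\le k\le N$, so
  $\rho(\chi)\ge N$.
\end{remark}

\subsection{Disjunctions of almost-topologies}

Let $\phi=\bigvee_{i\in I}((x\to a_{i})\to b_{i})$, where $I$ is finite
and the $a_{i},b_{i}$ do not contain $x$. It is proved in \cite[\S8]{GGS}
that $\cl(\phi)\le3$, and the corresponding statement for $\rho(\phi)$ is
left open there.

\begin{proposition}
  For such a formula, $\phi^{3}\equiv\phi^{4}$.
\end{proposition}
\begin{proof}
  Since $\phi$ is monotone, every orbit satisfies
  $X_{1}\subseteq X_{2}\subseteq\cdots$. Moreover $b_{i}\subseteq X_{1}$
  for each $i$. Suppose that $w\in X_{4}\setminus X_{3}$, and choose $i$
  with $w\in(X_{3}\to a_{i})\to b_{i}$. As $w\notin X_{3}$, some $v\ge w$
  belongs to $(X_{2}\to a_{i})\setminus b_{i}$. Take $v$ maximal with this
  property. Each $u>v$ then lies in $b_{i}$, hence in
  $X_{1}\subseteq X_{2}$, hence in $a_{i}$.

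  From $v\ge w$ and $v\notin b_{i}$ we get $v\notin X_{3}\to a_{i}$. Since
  $v^{>}\subseteq a_{i}$, this forces $v\in X_{3}\setminus a_{i}$, and
  therefore $v\notin X_{2}$. Thus $X_{1}$ and $X_{2}$ agree on $\up v$,
  where both equal $v^{>}$. By \eqref{eq:C} so do $X_{2}$ and $X_{3}$,
  contradicting $v\in X_{3}\setminus X_{2}$.
\end{proof}

\section{Ruitenburg's numbers for arbitrary formulas}
\label{sec:general}

We associate three numbers with a formula $\phi$:
\begin{itemize}
\item $n(\phi)$ is the number of occurrences in $\phi$ of subformulas
  $\alpha\to\beta$ that contain $x$;
\item $d(\phi)$ is the number of distinct antecedents $\alpha$ of these
  subformulas;
\item $s(\phi)$ is the number of equivalence classes, other than that of
  $\top$, of the formulas $\gamma[\top/x]$, where $\gamma$ is a variable
  or an implication subformula of $\phi$.
\end{itemize}
Thus $|\Head(\phi)|\le d(\phi)\le n(\phi)$, and $s(\phi)$ is at most the
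number of distinct parameters and implication subformulas of $\phi$.

\subsection{Upper bounds}

We construct one potential for each of these numbers. Below,
$[w\in A]$ stands for $1$ if $w\in A$ and for $0$ otherwise.

\begin{lemma}
  \label{lem:n}
  On every model, $\phi$ has a potential of height $n(\phi)$.
\end{lemma}
\begin{proof}
  By induction, each head $\alpha$ of $\phi$ has a potential $r_{\alpha}$
  of height $n(\alpha)$. Put
  \[
    q_{\alpha}(w)=r_{\alpha}(w)+[w\in\alpha^{\circ}],\qquad
    r(w)=\sum_{\alpha\in\Head(\phi)}q_{\alpha}(w).
  \]
  We claim that $q_{\alpha}(w)\le q_{\alpha}(v)$ whenever $w\le v$. This
  is clear unless $w\in\alpha^{\circ}$ and $v\notin\alpha^{\circ}$. In
  that case a head of $\alpha$ rises from $w$ to $v$, by
  Corollary~\ref{cor:fall}. So $r_{\alpha}(w)<r_{\alpha}(v)$, and the
  claim holds again.

  Hence $r$ is monotone. If a head $\alpha$ rises from $w$ to $v$, then
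  $q_{\alpha}(w)<q_{\alpha}(v)$, so $r(w)<r(v)$. Finally, distinct heads
  occur in $\phi$ as disjoint antecedents, whence
  $r(w)\le\sum_{\alpha}(n(\alpha)+1)\le n(\phi)$.
\end{proof}

\begin{lemma}
  \label{lem:d}
  On every model, $\phi$ has a potential of height $2^{d(\phi)}-1$.
\end{lemma}
\begin{proof}
  List the antecedents counted by $d=d(\phi)$ as
  $\alpha_{1},\dots,\alpha_{d}$, in order of nondecreasing length. The
  heads of $\phi$ are in this list, and the heads of $\alpha_{j}$ are
  among $\alpha_{1},\dots,\alpha_{j-1}$. Put
  \[
    r(w)=\sum_{j=1}^{d}2^{d-j}\,[w\in\alpha_{j}^{\circ}].
  \]
  Let $w<v$. If no $\alpha_{j}^{\circ}$ separates $w$ from $v$, then
  $r(w)=r(v)$ and no head rises from $w$ to $v$. Otherwise let $j$ be
  least such that $\alpha_{j}^{\circ}$ contains exactly one of the two
  points. By minimality, no head of $\alpha_{j}$ rises from $w$ to $v$. By
  Corollary~\ref{cor:fall}, the point contained in $\alpha_{j}^{\circ}$ is
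  therefore $v$, and $r(w)<r(v)$.
\end{proof}

Let $S$ be a set of representatives of the classes counted by $s(\phi)$.
Let $t(w)$ be the set of members of $S$ forced at $w$, and let
$t^{+}(w)=\bigcap_{v>w}t(v)$, with $t^{+}(w)=S$ when $w$ is maximal.

\begin{lemma}
  \label{lem:s}
  The map $r(w)=|t(w)|+|t^{+}(w)|$ is a potential of height $2s(\phi)$
  for $\phi$.
\end{lemma}
\begin{proof}
  If $w<v$, then $t(w)\subseteq t^{+}(w)\subseteq t(v)\subseteq t^{+}(v)$.
  So $r$ is monotone, and if $w<v$ and $r(w)=r(v)$, then $t(w)=t(v)$ and
  $t^{+}(w)=t^{+}(v)$. It is thus enough to show that, for each subformula
  $\psi$ of $\phi$, the pair $(t(w),t^{+}(w))$ determines whether
  $w\in\psi^{\circ}$.

  We use induction on $\psi$, the only nontrivial case being
  $\psi=\alpha\to\beta$. By \eqref{eq:C}, we have $w\in\psi^{\circ}$ if
  and only if $w^{>}\subseteq\psi(W)$ and, moreover,
  $w\notin\alpha^{\circ}$ or $w\in\beta^{\circ}$. The first condition is
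  determined by $t^{+}(w)$, and the induction hypothesis covers the
  second.
\end{proof}

This leads to our second main result.

\begin{thm}
  \label{thm:general}
  For every formula $\phi$ of the \Ipc,
  \[
    \rho(\phi)\le\min\{\,n(\phi)+2,\;\;2^{d(\phi)}+1,\;\;2s(\phi)+1\,\}.
  \]
  If $\phi$ is monotone, then also $\rho(\phi)\le n(\phi)+1$.
\end{thm}
\begin{proof}
  The bounds involving $n(\phi)$ and $d(\phi)$ follow from
  Lemmas~\ref{lem:n} and~\ref{lem:d} and from
  Corollary~\ref{cor:potential}.

  Let $s=s(\phi)$ and let $r$ be the potential of Lemma~\ref{lem:s}. We
  fix an orbit and a point $w$, and show that $w\in X_{2s+1}$ if and only
  if $w\in X_{2s+3}$. For $w\in T$ this follows from
  Proposition~\ref{prop:potential}.

  Suppose that $w\notin T$. The formula $\phi[\top/x]$ is equivalent to a
  lattice combination of $\top$, $\bot$ and members of $S$, so $t(v)$
  determines whether $v\in T$. For each $v\in T\cap\up w$ we thus have
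  $t(v)\supsetneq t(w)$, and in particular $r(v)>0$. By
  Proposition~\ref{prop:potential}, such a $v$ is not in
  $X_{2s+1}\setminus X_{2s}$. Hence $X_{2s}$ and $X_{2s+1}$ agree on
  $T\cap\up w$. Now the sets $X_{k}\cap\up w$ form an orbit in the model
  $\up w$. Lemma~\ref{lem:reduction}, applied in that model, shows that
  $X_{2s+1}$ and $X_{2s+3}$ agree on $\up w$.
\end{proof}

\subsection{Tightness}

The bound for monotone formulas is tight by
Proposition~\ref{prop:tightN}. We treat the three other bounds in turn.
Earlier families of formulas with unbounded $\rho$ can be found in
\cite[\S2]{Ruitenburg} and in \cite[\S6]{GGS}.

\begin{proposition}
  For each $n\ge1$, there is a formula $\phi$ with exactly $n$
  implications and $\rho(\phi)=n+2$.
\end{proposition}
\begin{proof}
  Let $\theta=(x\lor a_{n})\to(x\land a_{n})$ and
  \[
    \phi=a_{1}\lor\bigvee_{i=1}^{n-1}\bigl(a_{i+1}\land(a_{i}\to x)\bigr)
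    \lor(e\land x)\lor\theta .
  \]
  Consider the chain $\bot=a_{0}<\dots<a_{n}<e<\top$. The value of
  $\theta$ is $x$ if $x<a_{n}$, is $\top$ if $x=a_{n}$, and is $a_{n}$ if
  $x>a_{n}$. The iterates of $\phi$ from $\bot$ are therefore
  \[
    a_{0},\;a_{1},\;\dots,\;a_{n},\;\top,\;e,\;e,\;\dots
  \]
  So $\phi^{n+1}(\bot)=\top\neq e=\phi^{n+3}(\bot)$, and
  $\rho(\phi)\ge n+2$.
\end{proof}

\begin{proposition}
  For each $d\ge1$, there is a formula $\phi$ with exactly $d$ distinct
  implication subformulas such that $d(\phi)=d$ and $\rho(\phi)=2^{d}+1$.
\end{proposition}
\begin{proof}
  The formula locates $x$ in a chain by binary search. Let $D=2^{d}-1$.
  For a binary word $u=u_{1}\dots u_{j}$ with $j\le d$, put
  $\langle u\rangle=\sum_{i}u_{i}2^{d-i}$ and
  $\pi_{u}=\bigwedge_{i\,:\,u_{i}=1}\theta_{i}$, where
  $\theta_{1},\dots,\theta_{d}$ are defined recursively by
  \[
    \alpha_{j}=x\lor\bigvee_{u\in\{0,1\}^{j-1}}
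    (a_{\langle u1\rangle}\land\pi_{u}),\qquad
    \theta_{j}=\alpha_{j}\to(x\land a_{D}).
  \]
  Writing $\mathbf 1$ for the word consisting of $d$ ones, let
  \[
    \phi=(e\land x)\lor\pi_{\mathbf 1}\lor
    \bigvee_{u\in\{0,1\}^{d},\;u\neq\mathbf 1}
    (a_{\langle u\rangle+1}\land\pi_{u}).
  \]
  We evaluate $\phi$ in the chain $\bot=a_{0}<\dots<a_{D}<e<\top$.

  Let $x=a_{k}$, where $k=\langle b\rangle$ and $b\in\{0,1\}^{d}$. We
  claim that $\theta_{j}=\top$ if $b_{j}=1$, and $\theta_{j}=a_{k}$
  otherwise. Assume this for the indices below $j$. For $u$ of length
  $j-1$, the value of $\pi_{u}$ is then $\top$ if $u_{i}\le b_{i}$ for all
  $i<j$, and is $a_{k}$ otherwise. Hence
  $\alpha_{j}=a_{k}\lor a_{\langle b_{1}\dots b_{j-1}1\rangle}$. This is
  below $a_{k}$ exactly when $b_{j}=1$, which proves the claim. The same
  computation of $\pi_{u}$, for $u$ of length $d$, gives
  $\phi(a_{k})=a_{k+1}$ for $k<D$ and $\phi(a_{D})=\top$.

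  If $x$ is $e$ or $\top$, then every $\theta_{j}$ equals $a_{D}$, so
  $\phi(x)=e$. Therefore $\phi^{D+1}(\bot)=\top\neq e=\phi^{D+3}(\bot)$,
  and $\rho(\phi)\ge D+2=2^{d}+1$.
\end{proof}

Thus positivity makes an exponential difference once subformulas are
shared: a positive formula has $\rho(\phi)\le d(\phi)+1$ by
Theorem~\ref{thm:positive}.

\begin{proposition}
  For each $s\ge1$, there is a formula $\phi$ with $s(\phi)=s$ and
  $\rho(\phi)=2s+1$.
\end{proposition}
\begin{proof}
  For $i=1,\dots,s$, let $\gamma_{2i-1}=a_{i}$ and
  $\gamma_{2i}=x\to a_{i}$. Put
  \[
    \phi=\bigwedge_{j=1}^{2s}\bigl(\gamma_{j}\lor(\gamma_{j}\to x)\bigr).
  \]
  After substitution of $\top$ for $x$, each implication subformula is
  equivalent to $\top$ or to some $a_{i}$. So $s(\phi)=s$.

  Let $W$ consist of a chain $w_{1}>w_{2}>\dots>w_{2s+1}$ and of maximal
  points $u_{1},\dots,u_{s}$, where $u_{i}>w_{j}$ if and only if
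  $j\ge2i+1$. Interpret $a_{i}$ as $\up w_{2i-1}$, and consider the upsets
  \[
    Z_{k}=\{u_{1},\dots,u_{s},w_{1},\dots,w_{k}\},\qquad 0\le k\le2s+1 .
  \]
  We claim that $\phi(Z_{k})=Z_{k+1}$ for $k\le2s$. Interpret $x$ as
  $Z_{k}$. The point $w_{k+1}$ is a border point of $Z_{k}$, so it forces
  every formula of the form $\gamma\lor(\gamma\to x)$. The points of
  $Z_{k}$ force these formulas as well, whence
  $Z_{k+1}\subseteq\phi(Z_{k})$.

  For the converse we may assume $k<2s$. It suffices to check that
  $\gamma_{k+1}$ is forced at $w_{k+1}$ and not at $w_{k+2}$, for then
  $w_{k+2}$ does not force $\gamma_{k+1}\lor(\gamma_{k+1}\to x)$. If
  $k+1=2i-1$, this holds by the choice of $a_{i}$. If $k+1=2i$, then
  $w_{2i}\notin Z_{k}$ and $w_{2i}^{>}=\up w_{2i-1}$, so $w_{2i}$ forces
  $x\to a_{i}$. The point $w_{2i+1}$ does not, because it lies below
  $u_{i}$, which forces $x$ but not $a_{i}$. This proves the claim.

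  The orbit starting from $Z_{0}$ thus has $X_{2s}\neq W=X_{2s+2}$, and
  $\rho(\phi)\ge2s+1$.
\end{proof}

\section{A polynomial elimination procedure}
\label{sec:elimination}

The calculus \muIpc{} extends the \Ipc{} with formulas $\mu_{z}.\chi$ and
$\nu_{z}.\chi$, where $\chi$ is positive in $z$. They denote least and
greatest fixed-points. Every formula of the \muIpc{} is equivalent over
Heyting algebras to a fixed-point free one \cite[\S2]{GGS}; this also
follows by applying Theorem~\ref{thm:positive} to innermost binders.
Consequently, two formulas of the \muIpc{} are equivalent as soon as they
have the same value in all finite models.

Recall that a map $f$ between posets is a \emph{p-morphism} if
$f(\up w)=\up f(w)$ for all $w$. The inclusion of an upset is an example.
Inverse image along $f$ preserves the Heyting operations on upsets. In
finite models, fixed-points are reached by iteration from $\bot$ or from
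$\top$. So inverse image along $f$ also preserves the values of all
formulas of the \muIpc.

We now fix a formula $\phi$ of the \muIpc{} whose syntax tree has $m$
nodes. We assume that its binders use pairwise distinct variables, none of
which is free in $\phi$. Let $\Sigma$ be the set of its subformulas. In
this section a model interprets all the free variables of $\phi$. Going
from the outermost binder inwards, we give each bound variable the value
of the subformula that binds it. In this way each $\sigma\in\Sigma$
receives a value $\sem{\sigma}$. We reuse the letter $t$ for
\[
  t(w)=\{\sigma\in\Sigma\mid w\in\sem{\sigma}\},\qquad
  t^{+}(w)=\bigcap_{v>w}t(v),
\]
with $t^{+}(w)=\Sigma$ when $w$ is maximal. We let $\ell(w)$ be the set of
free variables of $\phi$ that belong to $t(w)$.

\subsection{Evaluation at one point}

\begin{lemma}
  \label{lem:circuit}
  One can construct in polynomial time a Boolean circuit $F$ of size
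  $O(m^{2})$ such that, at every point $w$ of every model,
  \[
    t(w)=F(\ell(w),t^{+}(w))\qquad\text{and}\qquad t(w)=F(\ell(w),t(w)).
  \]
  Here sets are coded by their characteristic vectors.
\end{lemma}
\begin{proof}
  Take a Boolean variable $p_{\sigma}$ for each $\sigma\in\Sigma$. We
  define Boolean formulas $\sigma^{\flat}$ of size $O(m)$. The translation
  fixes variables and constants, commutes with $\land$ and $\lor$, and
  satisfies
  \begin{align*}
    (\alpha\to\beta)^{\flat}
    &=p_{\alpha\to\beta}\land(\neg\alpha^{\flat}\lor\beta^{\flat}),\\
    (\mu_{z}.\chi)^{\flat}&=p_{\mu_{z}.\chi}\land\chi^{\flat}[\bot/z],\\
    (\nu_{z}.\chi)^{\flat}&=p_{\nu_{z}.\chi}\land\chi^{\flat}[\top/z].
  \end{align*}
  We may assume that $W=\up w$. Call a valuation $\xi$ of the free and
  bound variables \emph{admissible} if it agrees on $w^{>}$ with the
  valuation fixed above. For such a $\xi$, the value
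  $\sem{\sigma}_{\xi}$ agrees with $\sem{\sigma}$ on $w^{>}$.

  We claim that, for admissible $\xi$, we have $w\in\sem{\sigma}_{\xi}$ if
  and only if $\sigma^{\flat}$ is true when each variable $y$ is read as
  ``$w\in\xi(y)$'' and each $p_{\tau}$ as ``$\tau\in t^{+}(w)$''. The
  proof is by induction on $\sigma$. Observe that $p_{\sigma}$ is true
  exactly when $w^{>}\subseteq\sem{\sigma}_{\xi}$. This settles the case
  of an implication, and also the case of a fixed-point formula for which
  $p_{\sigma}$ is false.

  Let then $\sigma$ be $\mu_{z}.\chi$ or $\nu_{z}.\chi$, with $p_{\sigma}$
  true, so that $\sem{\sigma}_{\xi}$ is either $w^{>}$ or $W$. A least
  fixed-point equals $W$ if and only if $w^{>}$ is not a prefixed point,
  that is, if and only if $w\in\sem{\chi}_{\xi[w^{>}/z]}$. A greatest
  fixed-point equals $W$ if and only if $w\in\sem{\chi}_{\xi[W/z]}$. Both
  modified valuations are admissible, because the value fixed for $z$ is
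  $\sem{\sigma}\supseteq w^{>}$. The induction hypothesis for $\chi$
  completes the proof of the claim.

  The circuit $F$ first computes the truth values at $w$ of the bound
  variables, from the outermost inwards, by evaluating the translations of
  their binding subformulas. It then evaluates every $\sigma^{\flat}$.
  This takes $O(m^{2})$ gates and gives the first equality.

  For the second equality, add to $\up w$ a new least point $w'$ with
  $\ell(w')=\ell(w)$. The map that sends $w'$ to $w$ and fixes the other
  points is a p-morphism, so $t(w')=t(w)$. Also $t^{+}(w')=t(w)$, and we
  apply the first equality at $w'$.
\end{proof}

\subsection{Evaluation layer by layer}

Let $V_{k}$ be the upset of points $w$ with $|t(w)|\ge k$. By descending
induction on $k$, we construct fixed-point free formulas $\lambda_{k}$ and
$\sigma_{k}$, for $\sigma\in\Sigma$, such that in every model
\begin{equation}
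  \label{eq:layers}
  \sem{\lambda_{k}}=V_{k},\qquad
  \sem{\sigma_{k}}=V_{k}\cap\sem{\sigma}.
\end{equation}
For $k=|\Sigma|+1$ all these formulas are $\bot$. Suppose that they have
been constructed for $k+1$. Write $\lambda=\lambda_{k+1}$ and
$V=V_{k+1}$, and let $E$ be the set of border points of $V$.

Put $\sigma^{+}=\lambda\to\sigma_{k+1}$. A point $w$ forces $\sigma^{+}$
if and only if $V\cap\up w\subseteq\sem{\sigma}$. At a point $e\in E$,
this says that $\sigma\in t^{+}(e)$. Moreover, $e$ forces a formula
$\gamma\to\lambda$ if and only if it does not force $\gamma$. We can
therefore simulate $F$ at the points of $E$: replace each input
$p_{\sigma}$ by $\sigma^{+}$ and each negation $\neg\gamma$ by
$\gamma\to\lambda$. By Lemma~\ref{lem:circuit}, the outputs are formulas
$\hat\sigma$ whose values agree with $\sem{\sigma}$ on $E$. Now define
\[
  \tilde\sigma=
  \begin{cases}
    \sigma & \text{if $\sigma$ is a free variable of $\phi$,}\\
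    \sigma^{+}\land((\hat\sigma\to\lambda)\to\lambda) & \text{otherwise,}
  \end{cases}
\]
and let $\tilde t(w)$ be the set of those $\sigma\in\Sigma$ such that $w$
forces $\tilde\sigma$.

\begin{lemma}
  \label{lem:layer}
  We have $t(w)\subseteq\tilde t(w)$ for every $w$, with equality whenever
  $|\tilde t(w)|\ge k$.
\end{lemma}
\begin{proof}
  Every point outside $V$ lies below a point of $E$. Hence $w$ forces
  $(\hat\sigma\to\lambda)\to\lambda$ if and only if all the points of
  $E\cap\up w$ force $\hat\sigma$. So, when $\sigma$ is not a free
  variable, $w$ forces $\tilde\sigma$ if and only if
  $(V\cup E)\cap\up w\subseteq\sem{\sigma}$. It follows that
  $t(w)\subseteq\tilde t(w)$, with equality for $w\in V\cup E$.

  Suppose that $w$ is maximal among the points with $|\tilde t(w)|\ge k$
  and $\tilde t(w)\neq t(w)$. Then $w\notin V\cup E$, so there is $e\in E$
  with $e>w$. We have $\tilde t(w)\subseteq\tilde t(e)=t(e)$ and
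  $|t(e)|\le k$, whence $\tilde t(w)=t(e)$. In particular
  $\ell(w)=\ell(e)$. By maximality of $w$, each $v>w$ satisfies
  $t(v)=\tilde t(v)\supseteq t(e)$. Since $e$ is one of these points,
  $t^{+}(w)=t(e)$. The two equalities of Lemma~\ref{lem:circuit} now give
  \[
    t(w)=F(\ell(e),t(e))=t(e)=\tilde t(w),
  \]
  a contradiction.
\end{proof}

Let $\lambda_{k}$ express that at least $k$ of the formulas
$\tilde\sigma$ hold, and let $\sigma_{k}=\lambda_{k}\land\tilde\sigma$.
By Lemma~\ref{lem:layer}, these formulas satisfy \eqref{eq:layers}. The
formula $\lambda_{k}$ can be built from the $\tilde\sigma$ with $O(m^{2})$
gates $\land$ and $\lor$, by means of the usual recursion for threshold
functions:
\[
  \mathrm{Th}_{i}(y_{1},\dots,y_{j})=
  \mathrm{Th}_{i}(y_{1},\dots,y_{j-1})\lor
  \bigl(y_{j}\land\mathrm{Th}_{i-1}(y_{1},\dots,y_{j-1})\bigr).
\]

\begin{thm}
  \label{thm:elimination}
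  Every formula of the \muIpc{} of size $m$ is equivalent over Heyting
  algebras to a fixed-point free formula with $O(m^{3})$ distinct
  subformulas. Represented with sharing of subformulas, the latter can be
  computed in polynomial time.
\end{thm}
\begin{proof}
  Since $V_{0}=W$, the formula $\phi_{0}$ constructed above has the same
  value as $\phi$ in all finite models, so it is equivalent to $\phi$. The
  construction has at most $m+1$ stages, and each of them adds $O(m^{2})$
  subformulas.
\end{proof}

\begin{corollary}
  Validity of formulas of the \muIpc{} over Heyting algebras is
  PSPACE-complete.
\end{corollary}
\begin{proof}
  Provability in the \Ipc{} is PSPACE-complete \cite{Statman}, which gives
  the lower bound. For the upper bound, take a fresh variable $q_{\gamma}$
  for each subformula $\gamma$ of $\phi_{0}$. Let $\Delta$ be the
  conjunction of the equivalences
  $q_{\gamma}\leftrightarrow(q_{\alpha}*q_{\beta})$ for compound
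  $\gamma=\alpha*\beta$, and $q_{\gamma}\leftrightarrow\gamma$ for atomic
  $\gamma$. Then $\Delta\to q_{\phi_{0}}$ has polynomial length, and it is
  provable if and only if $\phi_{0}$ is.
\end{proof}

\begin{remark}
  Unlike the bounds of Sections~\ref{sec:positive} and~\ref{sec:general},
  the exponent $3$ is not claimed to be optimal. We also do not know
  whether polynomial size can be achieved without sharing.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CZ}
A.~Chagrov and M.~Zakharyaschev.
\emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{GGS16}
S.~Ghilardi, M.~J. Gouveia, and L.~Santocanale.
Fixed-point elimination in the intuitionistic propositional calculus.
In \emph{FoSSaCS 2016}, LNCS 9634, pages 126--141. Springer, 2016.

\bibitem{GGS}
S.~Ghilardi, M.~J. Gouveia, and L.~Santocanale.
Fixed-point elimination in the Intuitionistic Propositional Calculus
(extended version). arXiv:1803.01552, 2018. Journal version in
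\emph{ACM Trans. Comput. Log.}, 21(1), 2020. Section numbers refer to the
2018 preprint.

\bibitem{GS}
S.~Ghilardi and L.~Santocanale.
Free Heyting algebra endomorphisms: Ruitenburg's theorem and beyond.
\emph{Math. Structures Comput. Sci.}, 30(6):572--596, 2020.

\bibitem{Litak}
T.~Litak.
Ruitenburg's theorem mechanized and contextualized.
In \emph{FICS 2024}. arXiv:2402.01840.

\bibitem{Mardaev93}
S.~I. Mardaev.
Least fixed points in Grzegorczyk's logic and in the intuitionistic
propositional logic.
\emph{Algebra and Logic}, 32(5):279--288, 1993.

\bibitem{Mardaev94}
S.~I. Mardaev.
Convergence of positive schemes in S4 and Int.
\emph{Algebra and Logic}, 33(2):95--101, 1994.

\bibitem{Markov}
A.~A. Markov.
On the inversion complexity of a system of functions.
\emph{J. ACM}, 5(4):331--334, 1958.

\bibitem{Morizumi}
H.~Morizumi.
Limiting negations in formulas.
In \emph{ICALP 2009}, LNCS 5555, pages 701--712. Springer, 2009.

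\bibitem{Ruitenburg}
W.~Ruitenburg.
On the period of sequences $(A^{n}(p))$ in intuitionistic propositional
calculus.
\emph{J. Symbolic Logic}, 49(3):892--899, 1984.

\bibitem{Statman}
R.~Statman.
Intuitionistic propositional logic is polynomial-space complete.
\emph{Theoret. Comput. Sci.}, 9(1):67--72, 1979.

\end{thebibliography}

\end{document}
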